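# A short proof of the Liu–Schweinsberg theorem on branching Brownian motion with a linear branching rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Schweinsberg found the asymptotic number of particles in intervals between the two edges of a branching Brownian motion whose birth rate minus death rate is proportional to position. We give a short, self-contained proof under slightly weaker hypotheses. One Cameron–Martin shift bounds the expected contribution of a particle, for all intervals at once. The mean then follows from the spectral gap of the Airy operator, and the variance from the semigroup property.

## 1. The theorem

For each $n$, consider a branching Brownian motion started from a finite, possibly random, configuration. Particles move as Brownian motions with drift $-\rho$. A particle at $y$ splits in two at rate $b(y)$ and dies at rate $d(y)$, where $b(y)-d(y)=\beta y$. The numbers $\rho,\beta>0$ and the functions $b,d$ depend on $n$, and limits are taken as $n\to\infty$. As is tacit in [LS], the process does not explode. Assume that, for a fixed $\alpha\in(0,1)$,
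$$\rho^3/\beta\to\infty,\qquad \rho\to0,\qquad d\ge\alpha,\qquad b(y)\le 1/\alpha\ \text{ for } y\le1/\beta. \tag{1}$$

Let $\gamma=-2.338\ldots$ be the largest zero of the Airy function $\mathrm{Ai}$, and put
$$L^*=\frac{\rho^2}{2\beta},\qquad L^\dagger=-\frac{5\rho^2}{8\beta},\qquad L=L^*-(2\beta)^{-1/3}\gamma .$$
Let $X_i(t)$ be the positions at time $t$, and let $N_t(J)$ be the number of them in $J$. Define
$$Y(t)=\sum_i e^{\rho X_i(t)},\qquad Z(t)=\sum_i e^{\rho X_i(t)}\,\mathrm{Ai}\big((2\beta)^{1/3}(L-X_i(t))+\gamma\big)1_{\{X_i(t)<L\}}.$$
Assume that
$$\rho^2e^{-\rho L}Y(0)\to_p0,\qquad \rho^3\beta^{-1/3}e^{-\rho L}Z(0)\ \text{ and its reciprocal are } O_p(1). \tag{2}$$
Here $V_n=O_p(1)$ means $\lim_{K\to\infty}\limsup_nP(|V_n|>K)=0$. For $y\le L^*$ let
$$t_n(y)=\sqrt{2(L^*-y)/\beta},\qquad g_n(y)=\rho(L^*-y)-\tfrac{2}{3}\sqrt{2\beta}\,(L^*-y)^{3/2}.$$

**Theorem 1.** Assume (1) and (2). Let $J_n$ be closed intervals, possibly unbounded, and let $z_n$ be the point of $J_n$ nearest to $0$. Suppose that
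$$|J_n|\ge1,\qquad L^*-z_n\gg\beta^{-1/3},\qquad z_n\ge L^\dagger, \tag{3}$$
and put
$$R_n=\frac{e^{-\rho L^*}}{\mathrm{Ai}'(\gamma)^2}\int_{J_n\cap(-\infty,L^*]}\frac{e^{g_n(y)}}{\sqrt{2\pi t_n(y)}}\,dy .$$

(i) If $\beta^{-2/3}\log(\rho^3/\beta)\ll t_n-t_n(z_n)\ll\rho/\beta$, then $N_{t_n}(J_n)\big/\big(R_nZ(0)\big)\to_p1$.

(ii) If $t_n-t_n(z_n)\asymp\rho/\beta$, then $N_{t_n}(J_n)\big/\big(R_nZ(t_n-t_n(z_n))\big)\to_p1$.

### Previous work

The Airy profile was predicted nonrigorously in [TLK] and [NH]. Roberts and Schweinsberg [RS] proved that the bulk of the population is Gaussian, and described the particles near $L$.

The best previous result is Theorem 1 of Liu and Schweinsberg [LS]. It is the theorem above under the stronger hypotheses $|J_n|\gg1$, $z_n-L^\dagger\gg\beta^{-1/3}$ and, in (i),
$$t_n-t_n(z_n)\gg\rho^{2/3}\beta^{-8/9}=\beta^{-2/3}(\rho^3/\beta)^{2/9}.$$
Theirs is the only proof I know of. It treats short and long intervals separately, and sorts the particles into several classes according to their past. It imports the edge theorem and many density estimates from the 76-page paper [RS]. Its second moment bound is a long explicit computation over several space-time regions [LS, §5].

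### What is new

The contribution is the proof. The weaker hypotheses come at no extra cost.

- **One bound covers every interval and every starting point** (Lemma 2). It replaces the division into short and long intervals, and the classification of particles by their position at an intermediate time.
- **The spectral gap gives the mean.** At one particular time, Lemma 2 says that the normalised mean is bounded in $L^2$. From then on it converges exponentially fast to the ground state, with the exact constant.
- **The variance takes a few lines.** Apart from a term linear in the distance to $L$, each particle contributes an exponentially small share of the total. The linear term leads to the integral $\int_0^\infty x^3e^{-\lambda x}dx$, and the rest is bounded by a small multiple of the mean. This replaces [LS, §5].

No result of [LS] or [RS] is used. Besides stochastic calculus, we need only the classical moment formulas and Airy function facts stated in Section 2.

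Several ideas are borrowed. Taking two moments of the process killed at $L$, and shifting this barrier by $A/\rho$, come from [BBS] and [RS]. Early and late visits to the barrier are treated differently, as in [RS] and [LS]. The cubic exponent in Lemma 2 appears in the pointwise density estimates of [LS, §3.3]. Lemma 5 and Proposition 7 are versions of Lemma 2.14 and Proposition 2.3 of [RS], and we prove both. The final comparison in Section 6 is from [LS, §2.2].

## 2. Rescaling and standard tools

All statements are for large $n$. Constants $C,c>0$ do not depend on $n$ or on space and time variables.

### Rescaling

Put $\ell=(2\beta)^{-1/3}$ and $\lambda=\rho\ell\to\infty$. From now on, time is measured in units of $2\ell^2$, and the position $y$ is replaced by $x=(L-y)/\ell$. The time $\rho/\beta$ becomes $\lambda$. Particles now have generator $\partial_x^2+2\lambda\partial_x$, and their birth and death rates $B,D$ satisfy
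$$B(x)-D(x)=\lambda^2-(x+\gamma),\qquad \rho^2D\ge2\alpha\lambda^2,\qquad \rho^2B(x)\le 2\lambda^2/\alpha\ \text{ for }x\ge-1. \tag{4}$$

Let
$$\phi(x)=\frac{\mathrm{Ai}(x+\gamma)}{\mathrm{Ai}'(\gamma)}1_{\{x>0\}},\qquad \tilde\phi(x)=\frac{e^{-\frac23(x+\gamma)^{3/2}}}{2\sqrt\pi\,\mathrm{Ai}'(\gamma)(x+\gamma)^{1/4}}1_{\{x>-\gamma\}}.$$
The function $\phi$ is bounded and Lipschitz on $\mathbb R$. It is positive on $(0,\infty)$, where it solves $\phi''=(x+\gamma)\phi$. Also $\phi(x)\sim\tilde\phi(x)$ as $x\to\infty$ [DLMF, Chapter 9].

With $x_i(t)$ the rescaled positions, set
$$W_t(u)=\rho^2\sum_ie^{-\lambda x_i(t)}u(x_i(t)),\qquad \mathcal Y_t=W_t(1),\qquad \mathcal Z_t=W_t(\phi).$$
Assumption (2) is the case $r=0$ of the condition
$$\mathcal Y_r\to_p0,\qquad \lambda\mathcal Z_r\ \text{ and its reciprocal are }O_p(1). \tag{H}$$

Let $I$ and $z$ be the images of $J_n$ and $z_n$. The time $t_n(z_n)$ becomes $\theta=\sqrt{z+\gamma}$, and $z$ is the point of $I$ nearest to $\lambda^2-\gamma$. Together with (3), this gives
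$$\theta\to\infty,\qquad\theta\le\tfrac32\lambda,\qquad |I|\ge\rho/\lambda,\qquad(\lambda-\theta)(x-z)\le0\ \text{ for }x\in I. \tag{5}$$
Our test function is
$$f(x)=M^{-1}e^{\lambda x}1_I(x),\qquad M=\int_Ie^{\lambda x}\phi(x)\,dx .$$
Thus $\langle f,\phi\rangle=1$, where $\langle u,v\rangle=\int_0^\infty uv$.

Under the change of variables, $g_n(y)=\lambda(x+\gamma)-\frac23(x+\gamma)^{3/2}$ and $t_n(y)=2\ell^2\sqrt{x+\gamma}$. Hence $R_n=e^{-\rho L}M\langle f,\tilde\phi\rangle/\mathrm{Ai}'(\gamma)$, and
$$\frac{N_{2\ell^2t}(J_n)}{R_nZ(2\ell^2r)}=\frac{1}{\langle f,\tilde\phi\rangle}\cdot\frac{W_t(f)}{\mathcal Z_r}. \tag{6}$$

### Moments

Let $\xi$ be a Brownian motion with generator $\partial_x^2$. Put $\sigma_a=\inf\{r\ge0:\xi_r\le a\}$ and $\mathcal E_t=\exp\big(-\int_0^t(\xi_r+\gamma)\,dr\big)$. For $|a|\le1$ define the semigroups
$$K_tu(x)=E_x[\mathcal E_tu(\xi_t)],\qquad Q^a_tu(x)=E_x[\mathcal E_tu(\xi_t);\,\sigma_a>t],\qquad Q_t=Q_t^0 .$$
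Let $W^a_t$ be $W_t$ for the process in which particles are killed in $(-\infty,a]$. Let $H_j^a$ be the number of particles killed in this way during $(j,j+1]$.

For a deterministic initial configuration and $u\ge0$,
$$EW_t(u)=W_0(K_tu),\qquad EW_t^a(u)=W_0(Q_t^au), \tag{7}$$
$$\rho^2e^{-\lambda a}EH^a_j=W_0\big(x\mapsto E_x[\mathcal E_{\sigma_a};\,j<\sigma_a\le j+1]\big), \tag{8}$$
$$\operatorname{Var}W_t^a(u)\le\rho^2W_0\big(Q_t^a[e^{-\lambda x}u^2]\big)+C\lambda^2\int_0^tW_0\big(Q^a_r[e^{-\lambda x}(Q^a_{t-r}u)^2]\big)\,dr. \tag{9}$$

Formulas (7) and (8) are the many-to-one formula [HR], with the drift removed by the Girsanov density $e^{\lambda(\xi_t-x)-\lambda^2t}$. For (8), freeze particles when they reach $a$.

For (9), let $P_t$ be the mean semigroup of the killed process. The many-to-two formula [S, HR] says that, from one ancestor,
$$E\Big[\Big(\sum_iF(x_i(t))\Big)^2\Big]=P_t[F^2]+2\int_0^tP_r\big[B\,(P_{t-r}F)^2\big]\,dr .$$
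Take $F=\rho^2e^{-\lambda x}u$, use (4) and (7), and sum over the independent ancestors.

### The spectral gap

By Itô's formula, $\mathcal E_{t\wedge\sigma_0}\phi(\xi_{t\wedge\sigma_0})$ is a martingale, so $Q_t\phi=\phi$.

By the Feynman–Kac formula, $Q_t$ is the self-adjoint semigroup on $L^2(0,\infty)$ generated by $\partial_x^2-(x+\gamma)$ with a Dirichlet condition at $0$. Let $\gamma=\gamma_1>\gamma_2>\cdots$ be the zeros of $\mathrm{Ai}$. The functions $\mathrm{Ai}(x+\gamma_k)/\mathrm{Ai}'(\gamma_k)$ form an orthonormal basis of eigenfunctions of this generator, with eigenvalues $\gamma_k-\gamma$ (see [VS] or [FS, §3.1]). Since $\gamma_2=-4.087\ldots$, the gap exceeds $1$.

The kernel of $Q_1$ is at most $e^{|\gamma|}$ times a Gaussian kernel, so $Q_1$ is bounded from $L^2$ to the supremum norm. Therefore
$$\sup_x|Q_tu(x)-\langle u,\phi\rangle\phi(x)|\le Ce^{-t}\|u\|_{L^2(0,\infty)}\qquad(t\ge1). \tag{10}$$

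### A Gaussian identity

Let $\vartheta\in\mathbb R$, $s>0$ and $\tau=\vartheta-s$. Integration by parts gives
$$\vartheta(\xi_s+\gamma)-\int_0^s(\xi_r+\gamma)\,dr=\tau(\xi_0+\gamma)+\int_0^s(\tau+r)\,d\xi_r .$$
By the Cameron–Martin formula, for $u\ge0$ and a standard normal variable $G$,
$$K_s[e^{\vartheta(\cdot+\gamma)}u](x)=e^{\tau(x+\gamma)+(\vartheta^3-\tau^3)/3}\;E\,u\big(x+\vartheta^2-\tau^2+\sqrt{2s}\,G\big). \tag{11}$$
The last expectation is at most $\min(\|u\|_\infty,\ s^{-1/2}\|u\|_1)$. Taking $\vartheta=0$ and $u=1$ gives $K_11(x)=Ce^{-x}$.

## 3. The contribution of one particle

**Lemma 2.** For all $x\in\mathbb R$ and $s>0$, with $\tau=\theta-s$,
$$K_sf(x)\le C\big(1+\sqrt{\theta/s}\,\big)\,e^{\tau(x+\gamma)-\tau^3/3}. \tag{12}$$
Moreover,
$$M\ge\min(|I|,1)\,e^{2\lambda},\qquad f\le e^{-2\lambda}\ \text{ on }(-\infty,\theta],\qquad\langle f,\tilde\phi\rangle\to1. \tag{13}$$

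*Proof.* Put $\Gamma=e^{\lambda z-2\theta^3/3}$ and $w=\min(|I|,\ |\lambda-\theta|^{-1},\ \sqrt\theta\,)$. For $|y-z|\le w$, Taylor's formula gives
$$\tfrac23(y+\gamma)^{3/2}=\tfrac23\theta^3+\theta(y-z)+O(1),$$
and so $e^{\lambda y}\phi(y)\ge c\,\theta^{-1/2}\Gamma$. The set of such $y$ in $I$ has length at least $w$. Hence
$$M\ge c\,w\,\theta^{-1/2}\,\Gamma. \tag{14}$$

By the last property in (5),
$$e^{\lambda y}1_I(y)=e^{\lambda z-\theta^3}e^{\theta(y+\gamma)}u(y),\qquad\text{where } u(y)=e^{-|\lambda-\theta||y-z|}1_I(y).$$
We have $\|u\|_\infty\le1$ and $\|u\|_1\le2\min(|I|,|\lambda-\theta|^{-1})$. So either $w=\sqrt\theta$ or $\|u\|_1\le 2w$, and in both cases
$$\min(\|u\|_\infty,\ s^{-1/2}\|u\|_1)\le2w\,(\theta^{-1/2}+s^{-1/2}).$$
Apply (11) with $\vartheta=\theta$ and divide by (14). This gives (12).

Next, $w\ge\min(|I|,1)/\lambda$ and $z=\theta^2+|\gamma|$ with $|\gamma|>2$. So (14) implies
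$$M\ge\min(|I|,1)\,e^{2\lambda+\theta^2(\lambda-2\theta/3)}.$$
Since $\theta\le3\lambda/2$, the first claim in (13) follows.

If $I$ meets $(-\infty,\theta]$, then it contains $[\theta,z]$. In that case $|I|\ge1$, and $\theta\le\lambda$ by (5). Thus $M\ge e^{2\lambda+\lambda\theta^2/3}\ge e^{2\lambda+\lambda\theta}$, which proves the second claim.

As $\phi$ and $\tilde\phi$ are integrable, the region $x\le\theta$ therefore contributes $o(1)$ to both $\langle f,\phi\rangle=1$ and $\langle f,\tilde\phi\rangle$. On $x>\theta$ we have $\tilde\phi/\phi\to1$ uniformly. This proves the third claim. ∎

Write $v_s=Q_sf\le K_sf$ and $\varepsilon_s=e^{-\lambda/2}(1+s^{-1/2})$.

**Lemma 3.**

(a) $\sup_x|v_s(x)-\phi(x)|\le Ce^{\theta-s}$ for $s\ge\theta+2$.

(b) $K_sf(x)\le Ce^{s-\theta}$ for $0\le x\le1$ and $0<s\le\theta+2$.

(c) $v_s(x)\le Cx\min(1,e^{s-\theta})+C\varepsilon_se^{\lambda x}$ for all $x>0$ and $s>0$.

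*Proof.* (a) Taking $\tau=-1$ in (12) gives $v_{\theta+1}(x)\le Ce^{-x}$. So $v_{\theta+1}$ is bounded in $L^2(0,\infty)$. By symmetry of the kernel, $\langle v_{\theta+1},\phi\rangle=\langle f,Q_{\theta+1}\phi\rangle=1$. Now apply (10) to $v_{\theta+1}$.

(b) If $s\ge1$, then $\theta/s\le1+|\tau|$. As $\tau\ge-2$, the cubic term makes the right side of (12) at most $Ce^{-\tau}$.

If $s<1$, use (11) with $\vartheta=0$. By (13), the part of $f$ on $(-\infty,\theta]$ contributes at most $Ce^{-2\lambda}\le Ce^{-\theta}$. For $y>\theta$, the kernel of $K_s$ from $x$ to $y$ is at most
$$Cs^{-1/2}e^{-(y-1)^2/(4s)}\le Ce^{-(y-1)^2/4}\le Ce^{-\theta}\phi(y).$$
So the rest of $f$ contributes at most $Ce^{-\theta}\langle f,\phi\rangle=Ce^{-\theta}$.

(c) First let $x<1$, and stop $\xi$ at its hitting time $\sigma$ of $1$. Optional stopping gives
$$E_x[\mathcal E_\sigma;\,\sigma<\sigma_0\wedge s]\le\phi(x)/\phi(1)\le Cx .$$
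By the strong Markov property,
$$v_s(x)\le Cx\sup_{0<r\le s}v_r(1)+Q_s[f1_{(0,1]}](x).$$
The supremum is at most $C\min(1,e^{s-\theta})$ by (a) and (b). The last term is at most $e^{-2\lambda}Q_s1_{(0,1]}(x)\le Ce^{-2\lambda}$, by (13) and (10); for $s<1$ use $Q_s1\le e^{|\gamma|}$ in place of (10).

Now let $x\ge1$. We show that $e^{-\lambda x}v_s(x)\le C\varepsilon_s$. If $\tau\le-2$, this follows from (a). If $-2\le\tau\le\lambda$, then $(\tau-\lambda)x\le\tau-\lambda$, so (12) gives
$$e^{-\lambda x}v_s(x)\le C\big(1+\sqrt{\theta/s}\,\big)e^{-\lambda}\le C\varepsilon_s .$$
If $\tau>\lambda$, then $\lambda+s<\theta$, and $I\subset[z,\infty)$ by (5). Apply (11) with $\vartheta=\lambda+s$ and $u=e^{-s(\cdot+\gamma)}1_I\le e^{-s\theta^2}1_I$. Since $(\vartheta^3-\lambda^3)/3\le s\theta^2$, we get
$$e^{-\lambda x}v_s(x)\le M^{-1}\min(1,\ s^{-1/2}|I|).$$
This is at most $\varepsilon_s$ by (13). ∎

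## 4. The barrier

In this section the initial configuration is deterministic. For $|a|\le1$ put
$$\phi_a(x)=\phi(x-a),\qquad \psi_a(x)=(x-a)^2e^{-\lambda x},\qquad m_t^a=W_0(Q_t^a1).$$
By translation, $Q^a_tu(x)=e^{-at}Q_t[u(\cdot+a)](x-a)$. In particular $Q_t^a\phi_a=e^{-at}\phi_a$.

**Lemma 4.** Uniformly in $|a|\le1$, $t\ge0$ and integers $j\ge0$,
$$m^a_t\le Ce^{-at}\big(W_0(\phi_a)+e^{-t}\mathcal Y_0\big), \tag{15}$$
$$\rho^2EH_j^a\le Ce^{\lambda a}m_j^a, \tag{16}$$
$$\int_j^{j+1}W_0(Q_r^a\psi_a)\,dr\le C\lambda^{-4}e^{-\lambda a}m^a_j. \tag{17}$$

*Proof.* Before time $\sigma_a$, the weight $\mathcal E$ grows by at most a factor $e^4$ per unit time. With (8) and the Markov property at time $j$, this gives (16).

It also gives $Q_t1\le C(\phi+e^{-t})$ for $t\le2$. For $t\ge2$, the same bound follows by applying (10) to $Q_11\le Ce^{-x}$. Translating by $a$ gives (15).

The Green function of $\xi$ killed at $a$ is $\min(x-a,y-a)\le y-a$. Hence
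$$\int_0^1Q^a_r\psi_a(x)\,dr\le C\int_a^\infty(y-a)^3e^{-\lambda y}\,dy\le C\lambda^{-4}e^{-\lambda a}.$$
Applying $W_0(Q^a_j\,\cdot\,)$ gives (17). ∎

Let $\mathcal B_{a,T}$ be the event that some particle visiting $(-\infty,a]$ by time $T$ has a descendant alive at time $T+1$.

**Lemma 5.** A particle at $x$ has descendants one time unit later with probability at most $\alpha^{-1}\rho^2(1+e^{-x})$. Consequently, for $-1\le a\le0$,
$$P(\mathcal B_{a,T})\le C\mathcal Y_0+Ce^{\lambda a}\sum_{0\le j<T}m_j^a. \tag{18}$$

*Proof.* Start from one particle at $x$. For $0\le r<1$ let
$$F(r,y)=\frac{\rho^2}{\alpha}\Big(\frac1{1-r}+e^{-y}\Big),\qquad U_r=\exp\Big(-\sum_iF(r,x_i(r))\Big).$$
By Itô's formula, the drift of $U$ is $U$ times the sum over particles of
$$-\partial_rF+\big[(F')^2-F''-2\lambda F'\big]+D\,(e^F+e^{-F}-2)-(B-D)(1-e^{-F}).$$
The bracket is nonnegative. The last two terms together are at least $F\,\big(DF-(B-D)^+\big)$. By (4),
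$$DF-(B-D)^+\ge2\lambda^2\Big(\frac1{1-r}+e^{-y}\Big)-(\lambda^2+3+e^{-y})\ge\frac1{1-r}.$$
Since $\partial_rF\le F/(1-r)$, the drift is nonnegative. Being bounded, $U$ is therefore a submartingale, and
$$e^{-F(0,x)}\le EU_r\le P(\text{extinction by time }1)+e^{-\rho^2/(\alpha(1-r))}.$$
Letting $r\uparrow1$ bounds the survival probability by $1-e^{-F(0,x)}\le F(0,x)$.

This bound is at most $C\rho^2e^{-\lambda x}$ for an initial particle at $x\le a$. It is at most $C\rho^2$ for a particle arriving at $a$. A union bound and (16) give (18). ∎

## 5. Proof of Theorem 1(i)

Suppose (H) holds at time $0$. Then we can choose $\delta>0$ and a deterministic sequence $\eta_n\to0$ so that
$$\mathcal Y_0\le\eta_n,\qquad\delta\le\lambda\mathcal Z_0\le1/\delta \tag{19}$$
with probability as close to $1$ as we like. In the proofs of Propositions 6 and 7 we therefore condition on the initial configuration and assume (19). The estimates are uniform over such configurations, and constants may now depend on $\delta$.

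By (6) and (13), the next proposition implies part (i).

**Proposition 6.** Suppose that (H) holds at time $0$, and that $t=\theta+h$ with $\log\lambda\le h\ll\lambda$. Then $W_t(f)/\mathcal Z_0\to_p1$.

*Proof.* We must show that $\lambda(W_t(f)-\mathcal Z_0)\to_p0$. By (15),
$$m_j^0\le C(\lambda^{-1}+e^{-j}\eta_n). \tag{20}$$

*The mean.* By (7) and Lemma 3(a),
$$EW^0_t(f)=W_0(v_t)=\mathcal Z_0+O(e^{-h}\eta_n)=\mathcal Z_0+o(1/\lambda).$$

*The variance.* If $0\le v\le p+q$, then $v^2\le pv+qv$, and hence $v^2\le p^2+2qv$. So Lemma 3(c) gives, on $(0,\infty)$,
$$e^{-\lambda x}v_{t-r}^2\le C\min(1,e^{h-r})\,\psi_0+C\varepsilon_{t-r}\,v_{t-r}.$$
Insert this into (9). For the first term use (17), and for the second use $Q_rv_{t-r}=v_t$. Since also $e^{-\lambda x}f^2=f/M$,
$$\operatorname{Var}W_t^0(f)\le\frac C{\lambda^2}\sum_{j\ge0}\min(1,e^{h-j})\,m_j^0+\Big(\frac{\rho^2}M+C\lambda^2\int_0^t\varepsilon_s\,ds\Big)W_0(v_t).$$
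By (20), the sum is $O(h/\lambda+\eta_n)=o(1)$. By (5) and (13), $\rho^2/M\le\lambda e^{-2\lambda}$. As $t=O(\lambda)$, the expression in parentheses is $O(\lambda^3e^{-\lambda/2})$. So the variance is $o(\lambda^{-2})$, and Chebyshev's inequality gives $\lambda(W_t^0(f)-\mathcal Z_0)\to_p0$.

*Removing the barrier.* Let $T=\lceil h+\sqrt\theta\,\rceil$, so that $T\ll\lambda$ and $T+1\le t$. By (18) and (20),
$$P(\mathcal B_{0,T})\le C(T/\lambda+\eta_n)\to0 .$$
Outside this event, $W_t(f)-W_t^0(f)$ is the contribution of the particles whose ancestral lines first hit $0$ after time $T$. By Lemma 3(b), a hit at time $r\in(T,t)$ contributes in expectation
$$\rho^2K_{t-r}f(0)\le C\rho^2e^{h-r}.$$
By (16) and (20), the expected total contribution of these hits is at most
$$C\sum_{j\ge T}e^{h-j}m_j^0\le Ce^{-\sqrt\theta}/\lambda=o(1/\lambda).$$
Markov's inequality finishes the proof. ∎

## 6. Proof of Theorem 1(ii)

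We first show that the process can be restarted at times of order $\lambda$.

**Proposition 7.** If (H) holds at time $0$ and $T\asymp\lambda$, then (H) holds at time $T$.

*Proof.* By cutting $[0,T]$ into a fixed number of equal pieces and using the Markov property, we may assume $T\le\lambda/2$. Fix $A\ge1$ and let $a=\pm A/\lambda$. The constants below do not depend on $A$.

Since $\phi$ is Lipschitz,
$$|W_r(\phi_a)-\mathcal Z_r|\le C|a|\,\mathcal Y_r\qquad(r\ge0). \tag{21}$$
In particular $W_0(\phi_a)\sim\mathcal Z_0$. So for large $n$, (15) gives
$$m_r^a\le Ce^{-ar}(\lambda^{-1}+e^{-r}). \tag{22}$$

*Upper bound.* Take $a=-A/\lambda$. By (18) and (22),
$$P(\mathcal B_{a,T-1})\le Ce^{-A/2}+o(1).$$
Outside this event, every particle at time $T$ descends from a particle of the killed process at time $T-1$. The expected contribution of all such descendants to $\mathcal Y_T$ is
$$W_0(Q_{T-1}^aK_11)\le Cm^a_{T-1}\le Ce^{A/2}/\lambda .$$
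Hence $P(\lambda\mathcal Y_T>e^A)\le Ce^{-A/2}+o(1)$. As $A$ is arbitrary, $\lambda\mathcal Y_T=O_p(1)$. This gives both $\mathcal Y_T\to_p0$ and $\lambda\mathcal Z_T=O_p(1)$.

*Lower bound.* Take $a=A/\lambda$ and $S=W_T^a(\phi_a)$. Then
$$ES=e^{-aT}W_0(\phi_a)\asymp e^{-aT}/\lambda .$$
We have $e^{-\lambda x}\phi_a\le Ce^{-A}/\lambda$ and $e^{-\lambda x}(Q_s^a\phi_a)^2\le Ce^{-2as}\psi_a$. So (9), (17) and (22) give
$$\operatorname{Var}S\le\frac{Ce^{-A}}{\lambda}\,ES+\frac{Ce^{-A}}{\lambda^2}\sum_{0\le j<T}e^{-2a(T-j)}m_j^a\le\frac{Ce^{-A-aT}}{\lambda^2}.$$
Since $aT\le A/2$, Chebyshev's inequality shows that $\lambda S\ge ce^{-A/2}$ with probability at least $1-Ce^{-A/2}$. By (21), $\lambda\mathcal Z_T\ge\lambda S-CA\,\mathcal Y_T$, and we know that $\mathcal Y_T\to_p0$. As $A$ is arbitrary, $1/(\lambda\mathcal Z_T)=O_p(1)$. ∎

Now let $t=\theta+r$ with $r\asymp\lambda$, and put $h=\sqrt\lambda$. By Proposition 7, (H) holds at times $r-h$ and $r$. Apply Proposition 6 twice to the process restarted at time $r-h$, and once to the process restarted at time $r$:
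$$\frac{W_t(f)}{\mathcal Z_{r-h}}\to_p1,\qquad\frac{W_{t+h}(f)}{\mathcal Z_{r-h}}\to_p1,\qquad\frac{W_{t+h}(f)}{\mathcal Z_r}\to_p1 .$$
Therefore $W_t(f)/\mathcal Z_r\to_p1$. By (6) and (13), this is part (ii), and Theorem 1 is proved. ∎
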